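\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamondsuit$\end{remarkth}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bb}{\bar{\mathcal{B}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pp}{\mathcal{P}^{+}}
\newcommand{\vl}{\mathrm{v}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\def\lcf{\lbrack\!\lbrack}
\def\rcf{\rbrack\!\rbrack}

\begin{document}

\title[The nonholonomic bracket on Lie affgebroids]
{The nonholonomic bracket on Lie affgebroids: a short proof by an
orthogonal splitting}
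\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iglesias, Marrero, Mart\'{\i}n de Diego and Sosa proved that a
regular system with affine nonholonomic constraints on a Lie
affgebroid is governed by an almost aff-Poisson bracket. We give a
short proof of their theorem, under the same hypotheses and for the
same bracket. The constrained dynamics and the fibre direction of
the constraint AV-bundle span a symplectic plane. Splitting off this
plane yields a three-term formula for the bracket, from which all
the assertions are read off. Their characterizations of regularity
and their three projection theorems follow from the same preparatory
lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nonholonomic systems are in general not Hamiltonian, but many of
them can be written in terms of a bracket which lacks only the
Jacobi identity. For linear constraints such a bracket was found by
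van der Schaft and Maschke \cite{VaMa}. It was related in
\cite{CaLeMa} to the symplectic distribution of Bates and
\'Sniatycki \cite{BaSn}, and it was later extended to time-dependent
systems \cite{CLMM} and to Lie algebroids \cite{CoLeMaMa}. For
affine constraints, however, bracketing with the energy does not in
general give the motion \cite{CaLeMa}.

Iglesias, Marrero, Mart\'{\i}n de Diego and Sosa \cite{IMMS} treated
all these situations at once on a Lie affgebroid, where Hamiltonians
are sections of an AV-bundle \cite{GGU2}. Their main theorem
\cite[Theorem 5.8]{IMMS} states that symplectic projection defines
an almost aff-Poisson bracket on the constraint AV-bundle, and that
this bracket gives the evolution of every observable. Their proof
first constructs a Poisson projector for the cosymplectic structure.
It then relates it, through a Poisson morphism, to a symplectic
projector on the extended phase space, and decomposes the latter by
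means of horizontal lifts. Finally, a computation with Lie brackets
shows that the result descends to the constraint manifold.

Other descriptions are available for systems defined by a kinetic
energy metric. One may work with a skew-symmetric algebroid
\cite{LeMaMa}, adding a $1$-cocycle for affine constraints
\cite{BMMP} or a momentum shift for gyroscopic terms \cite{GMMP}.
One may also use the Eden bracket, which was identified in
\cite{LLLM} with the bracket defined by symplectic projection, for
mechanical Lagrangians with linear constraints. For an arbitrary
hyperregular Lagrangian on a Lie affgebroid, the only proof we know
is the one in \cite{IMMS}.

Our purpose is to prove the general theorem directly, by means of
the formula
\[
\{\bar h+f,\bar h+g\}_{nh}=R_{nh}(g)-R_{nh}(f)+\Omega_L(Y_f,Y_g).
\]
Here $\bar h$ is the constrained Hamiltonian section, $R_{nh}$ is
the constrained dynamics, and $Y_f$ is the Hamiltonian section of
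$f$ in a certain symplectic subbundle. The simplification comes from
reversing the order of the argument. We obtain $R_{nh}$ first, from
a square linear system, and then use it as a basis vector. In the
resulting splitting the symplectic projection can be written down at
once. No Poisson projector, Poisson morphism, horizontal lift or
Lagrange multiplier is needed, and neither is a separate argument
for descent.

The ingredients are known. The criterion for regularity in terms of
the restricted Hessian is the affine counterpart of one in
\cite{CoLeMaMa}, which extends \cite{BaSn}. The $2$-section
$\Omega_L+ds\wedge\phi_0$ is the usual symplectization of a
cosymplectic structure (see \cite{CNY}). It appears in \cite{IMMS}
too, as does the Reeb property of $R_{nh}$. The description of an
affine bracket by a vector field and a bivector goes back to
\cite{GGU1,GGU2}. What we add is the use of these facts to compute
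the bracket of \cite{IMMS} in closed form. We prove each of them
where it is needed, and assume only the differential calculus on Lie
algebroids.

Sections \ref{free} and \ref{constr} contain the definitions, for
free and for constrained systems. In Section \ref{sol} we solve the
constrained equations and recover the regularity and projection
theorems of \cite{IMMS}. The main theorem is proved in Section
\ref{bracket}; its only prerequisites are identity (\ref{key}) and
Lemma \ref{lem}. Two examples are given in Section \ref{ex}, and
some final comments in Section \ref{concl}.

\section{Free systems on Lie affgebroids}\label{free}

We begin by fixing the notation (see \cite{GGU1,LMM,MMeS} for
background).

\subsection{Lie affgebroids and prolongations}

Let $\A\to M$ be an affine bundle of rank $n$ modelled on $V\to M$.
Let $\A^+$ be the bundle of affine functions on its fibres,
$1_\A$ the section given by the constant $1$, and $\At=(\A^+)^*$.
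Then $\A$ and $V$ are the subsets $1_\A=1$ and $1_\A=0$ of $\At$. A
{\it Lie affgebroid structure} on $\A$ amounts to a Lie algebroid
structure $(\lcf\cdot,\cdot\rcf,\rho)$ on $\At$ for which $d1_\A=0$.

The {\it prolongation} of $\At$ over a fibration $\pi:P\to M$ is the
Lie algebroid $\T P\to P$ with fibres
\[
\T_pP=\{(c,v)\in\At_{\pi(p)}\times T_pP \mid \rho(c)=T\pi(v)\}.
\]
All differentials will be denoted by $d$. For $X=(c,v)$ we write
$X(f)=df(X)=v(f)$, and we call $X$ {\it vertical} if $c=0$. Sections
of $\wedge^k\A^+$ are pulled back to $\T P$ by $(c,v)\mapsto c$, and
$\phi_0$ denotes the pull-back of $1_\A$. A map $\Phi:P\to P'$ over
the identity of $M$ induces $\T\Phi(c,v)=(c,T\Phi(v))$, and hence a
pull-back $\Phi^*$. Both kinds of pull-back commute with $d$. In
particular, $d\phi_0=0$.

\subsection{The Lagrangian formalism}

Take a local section $e_0$ of $\A$ and a local basis $\{e_\alpha\}$
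of $V$. Let $\{1_\A,e^\alpha\}$ be the dual basis and
$(x^i,y^\alpha)$ the induced coordinates on $\A$. At a point
$b\in\A_x$, the vertical elements of $\T_b\A$ are the lifts
$u^\vl=(0,u^\alpha\partial/\partial y^\alpha)$ of the vectors
$u\in V_x$. The surjective linear map
\[
\theta:\T_b\A\to V_x,\qquad \theta(c,v)=c-1_\A(c)\,b,
\]
has components $\theta^\alpha=e^\alpha-y^\alpha\phi_0$, and the {\it
vertical endomorphism} is $SX=(\theta X)^\vl$. We call $X\in\T_b\A$
a {\it SODE} if $\phi_0(X)=1$ and $\theta X=0$, that is, if its
first component is $b$.

Given $L\in C^\infty(\A)$, put $p_\alpha=\partial L/\partial
y^\alpha$. Let $W$ be the fibre Hessian of $L$, the symmetric form
on $V_x$ with matrix $(\partial p_\alpha/\partial y^\beta)$. The
Lagrangian is {\it regular} if $W$ is nondegenerate. The {\it
Poincar\'e-Cartan sections} are
$\Theta_L=L\phi_0+p_\alpha\theta^\alpha$ and
\begin{equation}\label{OmL}
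\Omega_L=-d\Theta_L=\theta^\alpha\wedge dp_\alpha
-(dL-p_\alpha\,dy^\alpha)\wedge\phi_0-p_\alpha\,de^\alpha .
\end{equation}
The last two terms vanish when contracted with a vertical element.
Therefore,
\begin{equation}\label{key}
\Omega_L(X,u^\vl)=W(\theta X,u),\qquad X\in\T_b\A,\ u\in V_x.
\end{equation}

\subsection{Hamiltonian sections and the Legendre transformation}

An {\it AV-bundle} over a manifold $N$ is an affine bundle modelled
on $N\times\R$. An {\it almost aff-Poisson bracket} on it assigns a
function $\{h',h''\}\in C^\infty(N)$ to each pair of sections. It is
required to be skew-symmetric and bi-affine, and each $\{h',\cdot\}$
must be an affine derivation. This means that its linear part
$\{h',\cdot\}^{al}:C^\infty(N)\to C^\infty(N)$ is a vector field.

The restriction map $\mu:\A^+\to V^*$ is an AV-bundle, on which $\R$
acts by adding multiples of $1_\A$. A section $h'$ of $\mu$
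determines $F_{h'}\in C^\infty(\A^+)$ by
\begin{equation}\label{Fh}
h'(\mu(\varphi))-\varphi=F_{h'}(\varphi)\,1_\A .
\end{equation}
On $\T\A^+$ we have the Liouville section
$\lambda(\varphi)(c,v)=\varphi(c)$ and the canonical symplectic
section $\Omega=-d\lambda$. The section $X_{F_{h'}}$ is defined by
$i_{X_{F_{h'}}}\Omega=dF_{h'}$.

The {\it Legendre transformations} $Leg_L:\A\to\A^+$ and
$leg_L:\A\to V^*$ are
\[
Leg_L=(L-p_\alpha y^\alpha)1_\A+p_\alpha e^\alpha,\qquad
leg_L=\mu\circ Leg_L .
\]
Comparing the definitions, we see that $Leg_L^*\lambda=\Theta_L$.
The Lagrangian is {\it hyperregular} if $leg_L$ is a diffeomorphism.
It is then regular, and its {\it Hamiltonian section} is
$h=Leg_L\circ leg_L^{-1}$.

\section{Lagrangian systems with affine constraints}\label{constr}

Let $\B\to M$ be an affine subbundle of $\A$ of rank $n-r$, modelled
on $U\subset V$. Along $\B$, the constraint forces form the bundle
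$S^*(\T\B)^\circ$, where ${}^\circ$ denotes the annihilator. It is
the annihilator of
\[
G=\{X\in\T\A_{|\B}\mid SX\in\T\B\}=\theta^{-1}(U).
\]
The {\it Lagrange-d'Alembert equations} at $b\in\B$ ask for a SODE
$X$ such that
\begin{equation}\label{LdA}
i_X\Omega_L\in G_b^\circ,\qquad \phi_0(X)=1,\qquad X\in\T_b\B .
\end{equation}
Note that $G$ contains all vertical elements. So, by (\ref{key}),
the SODE condition follows from (\ref{LdA}) when $L$ is regular.

\begin{definition}
The system $(L,\B)$ is \textbf{regular} if the Lagrange-d'Alembert
equations have exactly one solution $R_{nh}(b)$ at each $b\in\B$.
\end{definition}

\begin{remark}
Uniqueness is used in this pointwise sense in \cite{IMMS}, and it
has to be. Take $\A=\R^2$ over a point with zero bracket,
$L=y^1y^2+(y^1)^3/6$ and $\B=\{y^2=0\}$. The equation for the
acceleration $\xi$ is $y^1\xi=0$. It has only one smooth solution,
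but conditions (2)--(5) of Theorem \ref{threg} below fail at the
origin.
\end{remark}

We will also use the bundles
\[
H=\T\B\cap G,\qquad K=H\cap\ker\phi_0=\{(c,v)\in\T\B\mid c\in U\}.
\]
Let $\{u_A\}$ be a local basis of $U$. Since $\B\to M$ is a
submersion, there are local sections $X_0$ and $T_A$ of $\T\B$ whose
first components at $b$ are $b$ and $u_A$, respectively. Then
$\{T_A,u_A^\vl\}$ is a basis of $K$, and the SODEs in $\T\B$ are the
elements $X=X_0+\xi^Au_A^\vl$. For any one of them,
\begin{equation}\label{bases}
H=\spn{X}\oplus K,\qquad G=\spn{X,T_A}\oplus V^\vl .
\end{equation}

\section{Solution of the constrained equations}\label{sol}

\subsection{Regularity}

\begin{lemma}\label{lem}
These three conditions are equivalent:
\begin{enumerate}
\item[i)] $(L,\B)$ is regular;
\item[ii)] $W$ is nondegenerate on $U$ at every point of $\B$;
\item[iii)] $\Omega_L$ is nondegenerate on $K$.
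\end{enumerate}
When they hold, $R_{nh}$ is smooth and
\begin{equation}\label{reeb}
H=K\oplus\spn{R_{nh}},\qquad \phi_0(R_{nh})=1,\qquad
(i_{R_{nh}}\Omega_L)_{|H}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $W_{AB}=W(u_A,u_B)$ and let $X=X_0+\xi^Bu_B^\vl$. The form
$i_X\Omega_L$ vanishes on $X$ and, by (\ref{key}), on $V^\vl$. Thus,
by (\ref{bases}), $X$ solves (\ref{LdA}) if and only if
$\Omega_L(X,T_A)=0$ for all $A$. Using (\ref{key}), this reads
\[
W_{AB}\,\xi^B=\Omega_L(X_0,T_A).
\]
This square system has exactly one solution if and only if
$(W_{AB})$ is invertible, and the solution then depends smoothly on
the point. Again by (\ref{key}), the matrix of $\Omega_L$ in the
basis $\{T_A,u_A^\vl\}$ of $K$ is
\[
\begin{pmatrix} * & W_{AB}\\ -W_{AB} & 0\end{pmatrix},
\]
which is invertible if and only if $(W_{AB})$ is. Finally,
(\ref{reeb}) follows from (\ref{LdA}), (\ref{bases}) and the
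inclusion $H\subset G$.
\end{proof}

\subsection{Projections of the free dynamics}

We now deduce Theorems 4.3, 4.5, 4.8 and 4.9 of \cite{IMMS}. Nothing
in this subsection is used later.

Suppose that $L$ is regular near $\B$, and put
$\flat X=i_X\Omega_L+\phi_0(X)\phi_0$. By (\ref{key}),
\begin{equation}\label{flatv}
\flat(u^\vl)=-W(u,\theta(\cdot)).
\end{equation}
If $\flat X=0$, evaluation on $X$ and on $V^\vl$ gives $\phi_0(X)=0$
and $\theta X=0$. So $X$ is vertical, and $X=0$ by (\ref{flatv}).
Hence $\flat$ is an isomorphism. As $\T\A$ has odd rank, $\Omega_L$
has a kernel, and there is a unique section $R_L$, the {\it free
dynamics}, with $i_{R_L}\Omega_L=0$ and $\phi_0(R_L)=1$.

The associated Poisson structure is
$\Lambda_L(\flat X,\flat Y)=\Omega_L(X,Y)$, and we write
$\sharp\alpha=i_\alpha\Lambda_L$. Since
$\Omega_L(X,Y)=(\flat Y)(\phi_0(X)R_L-X)$, we have
\begin{equation}\label{sharp}
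\sharp(\flat X)=\phi_0(X)R_L-X .
\end{equation}
Define
\[
F=\flat^{-1}(G^\circ),\qquad H^\perp=\flat^{-1}(H^\circ),\qquad
H^{\perp,\Lambda_L}=\sharp(H^\circ).
\]
If $\nu^a_0+\nu^a_\alpha y^\alpha=0$, $1\le a\le r$, are local
equations of $\B$, put
$\mathcal{C}^{ab}=-W^{\alpha\beta}\nu^a_\alpha\nu^b_\beta$, where
$(W^{\alpha\beta})$ is the inverse of the Hessian matrix.

\begin{theorem}\label{threg}\cite{IMMS}
For $L$ regular near $\B$, these conditions are equivalent:
\begin{enumerate}
\item[(1)] $(L,\B)$ is regular;
\item[(2)] $(\mathcal{C}^{ab})$ is invertible along $\B$;
\item[(3)] $\T\B\cap F=0$;
\item[(4)] $H\cap H^\perp=0$;
\item[(5)] $H\cap H^{\perp,\Lambda_L}=0$.
\end{enumerate}
When they hold,
$\T\A_{|\B}=\T\B\oplus F=H\oplus H^\perp=H\oplus
H^{\perp,\Lambda_L}$, and in each of these decompositions the first
component of $R_L$ is $R_{nh}$.
\end{theorem}

\begin{proof}
Let $U'$ be the $W$-orthogonal of $U$. From (\ref{flatv}) and
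$G=\theta^{-1}(U)$ we get $F=(U')^\vl$, so that
$\T\B\cap F=(U\cap U')^\vl$. Now $U\cap U'$ is the kernel both of
$W_{|U}$ and of $W_{|U'}$, and $(-\mathcal{C}^{ab})$ is the matrix
of $W_{|U'}$ in the basis $\{W^{\alpha\beta}\nu^a_\beta e_\alpha\}$.
By Lemma \ref{lem}, (1), (2) and (3) are equivalent.

Let $N$ be either $H^\perp$ or $H^{\perp,\Lambda_L}$. The elements
of $F$ are vertical and $G^\circ\subset H^\circ$, so (\ref{sharp})
shows that $F\subset G\cap N$ in both cases. Moreover, every
$X\in H\cap N$ satisfies $\phi_0(X)=0$ and
$i_X\Omega_L\in H^\circ+\spn{\phi_0}$. In the first case this holds
because $\phi_0(X)^2=(\flat X)(X)=0$, and in the second by
(\ref{sharp}). Thus,
\[
\T\B\cap F\ \subset\ H\cap N\ \subset\ \ker(\Omega_{L|K}).
\]
By Lemma \ref{lem}, (1) implies (4) and (5), and each of these
implies (3).

The rank of $F$ is $r$, the corank of $\T\B$. The rank of $N$ is the
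corank of $H$, because $\flat$ is invertible and
$\ker\sharp=\spn{\phi_0}$ meets $H^\circ$ only in $0$. This gives
the decompositions. Finally, $R_{nh}$ lies in $H\subset\T\B$, and
$\flat(R_L-R_{nh})=-i_{R_{nh}}\Omega_L\in G^\circ$ shows that
$R_L-R_{nh}$ lies in $F\subset N$.
\end{proof}

\section{The constraint AV-bundle and the nonholonomic bracket}
\label{bracket}

\subsection{The Hamiltonian description}

Let $L$ be hyperregular, with Hamiltonian section $h$. Following
\cite{IMMS}, set
\[
\Bb=leg_L(\B),\qquad \bar h=h_{|\Bb},\qquad \B^+=\mu^{-1}(\Bb),
\qquad H^+=(\T\mu)^{-1}\big(\T leg_L(H)\big).
\]
The {\it constraint AV-bundle} is $\mu:\B^+\to\Bb$.

From now on we identify $V^*$ with $\A$ by means of $leg_L$. Then
$\Bb=\B$, $h=Leg_L$ and $h^*\Omega=\Omega_L$. The {\it constrained
Hamilton equations} are equations (\ref{LdA}) written with
$h^*\Omega$. So they are regular exactly when $(L,\B)$ is, and an
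observable $f\in C^\infty(\Bb)$ then evolves by $\dot f=R_{nh}(f)$.
In that case Lemma \ref{lem} also provides a unique section $Y_f$ of
$K$ such that
\begin{equation}\label{Yf}
(i_{Y_f}\Omega_L)_{|K}=df_{|K}.
\end{equation}
The right-hand side makes sense because $K\subset\T\B$.

\subsection{The bracket}

\begin{theorem}\label{main}\cite{IMMS}
Let $L$ be hyperregular. The system $(L,\B)$ is regular if and only
if $\Omega$ is nondegenerate on $H^+$. Assume that this is so, and
let $\Pp:\T\A^+_{|\B^+}\to H^+$ be the $\Omega$-orthogonal
projector.
\begin{enumerate}
\item[a)] Let $\bar h',\bar h''$ be sections of $\B^+\to\Bb$, with
arbitrary extensions $h',h''$ to $V^*$. There is a function
$\{\bar h',\bar h''\}_{nh}\in C^\infty(\Bb)$, independent of the
extensions, such that
\[
\{\bar h',\bar h''\}_{nh}\circ\mu
=\Omega(\Pp X_{F_{h'}},\Pp X_{F_{h''}})\quad\text{on }\B^+ .
\]
\item[b)] $\{\cdot,\cdot\}_{nh}$ is an almost aff-Poisson bracket.
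\item[c)] $R_{nh}\circ\mu=-\T\mu(\Pp X_{F_h})$, and
$\dot f=\{\bar h,f\}^{al}_{nh}$ for all $f\in C^\infty(\Bb)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $\A\times\R$ with $\A^+$ by
$(b,s)\mapsto h(b)-s\,1_\A$, and let $E=(0,\partial/\partial s)$.
Then $\mu$ is the first projection and $\lambda=\Theta_L-s\phi_0$.
Hence, using (\ref{Fh}) for the last equality,
\[
\Omega=\Omega_L+ds\wedge\phi_0,\qquad H^+=H\oplus\spn{E},\qquad
F_{h+f}=s+f .
\]
In particular $i_E\Omega=\phi_0$, so the orthogonal of $E$ in $H^+$
is $K\oplus\spn{E}$. If $H^+$ is symplectic, the kernel of $\Omega$
on this hyperplane is $\spn{E}$. Then $K$ is symplectic, and the
system is regular by Lemma \ref{lem}.

Conversely, let the system be regular and write $R=R_{nh}$. By
(\ref{reeb}),
\[
H^+=K\oplus\spn{E,R},\qquad\text{and on }H^+\text{ we have}\quad
i_E\Omega=\phi_0,\quad i_R\Omega=-ds .
\]
So the two summands are orthogonal and $\Omega(E,R)=1$. Both are
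therefore symplectic, and so is $H^+$.

Now write $h'=h+f$ and $h''=h+g$, and use the same letters for the
restrictions of $f$ and $g$ to $\Bb$. On $H^+$ we have
$i_{Y_f}\Omega=df-R(f)\phi_0$, since the two sides agree on $K$ by
(\ref{Yf}) and both vanish on $E$ and $R$. Adding the three
contractions, we find that $Y_f-R+R(f)E$ is a section of $H^+$ whose
contraction with $\Omega$ agrees on $H^+$ with $d(s+f)=dF_{h'}$.
This property characterizes $\Pp X_{F_{h'}}$. Thus,
\begin{equation}\label{proj}
\Pp X_{F_{h+f}}=Y_f-R+R(f)E .
\end{equation}
Consequently,
\[
\Omega(\Pp X_{F_{h'}},\Pp X_{F_{h''}})
=d(s+f)\big(Y_g-R+R(g)E\big)=df(Y_g)-R(f)+R(g).
\]
The right-hand side does not involve $s$. It depends only on
$f_{|\Bb}$ and $g_{|\Bb}$, because $R$ and $K$ lie in $\T\B$. This
proves a), with
\begin{equation}\label{formula}
\{\bar h+f,\bar h+g\}_{nh}=R(g)-R(f)+\Omega_L(Y_f,Y_g).
\end{equation}
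This expression is skew-symmetric, and it is bi-affine because
$f\mapsto Y_f$ is linear. Its linear part in $g$ is the derivation
$g\mapsto(R-Y_f)(g)$, which proves b). Taking $f=0$ in (\ref{proj})
and (\ref{formula}) gives c).
\end{proof}

Formula (\ref{formula}) also has a short local expression. Choose
the basis $\{e_\alpha\}$ so that its first $n-r$ elements $e_A$ span
$U$. Write $\rho(e_I)=\rho^i_I\,\partial/\partial x^i$ and
$\lcf e_I,e_J\rcf=C^\gamma_{IJ}e_\gamma$ for $0\le I,J\le n$. By
condition ii) of Lemma \ref{lem}, $(x^i,p_A)$ are local coordinates
on $\B$. On $K$, (\ref{OmL}) reduces to
$e^A\wedge dp_A+\frac12C^\gamma_{AB}p_\gamma\,e^A\wedge e^B$. Hence
the bilinear part $\{f,g\}_K=\Omega_L(Y_f,Y_g)$ has the form found
in \cite{VaMa}:
\begin{equation}\label{loc1}
\{f,g\}_K=\rho^i_A\Big(\pd{f}{x^i}\pd{g}{p_A}
-\pd{f}{p_A}\pd{g}{x^i}\Big)
-C^\gamma_{AB}\,p_\gamma\pd{f}{p_A}\pd{g}{p_B}.
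\end{equation}
The SODE condition and the equations $\Omega_L(R_{nh},T_A)=0$ give
\begin{equation}\label{loc2}
R_{nh}(x^i)=\rho^i_0+\rho^i_\alpha y^\alpha,\qquad
R_{nh}(p_A)=\rho^i_A\pd{L}{x^i}
+(C^\gamma_{0A}+C^\gamma_{\beta A}y^\beta)p_\gamma ,
\end{equation}
where $L$ is differentiated in the coordinates $(x^i,y^\alpha)$.

\section{Examples}\label{ex}

\subsection{Linear constraints on a Lie algebroid}

Let $\A=V$ be a Lie algebroid and $\B=U$ a vector subbundle, and
assume the hypotheses of Theorem \ref{main}. The zero section of $V$
is a section $e_0$ of $\A$ with $\rho(e_0)=0$. We have
$\Omega_L=\omega_L+dE_L\wedge\phi_0$, where
$\omega_L=-d(p_\alpha e^\alpha)$ and $E_L=p_\alpha y^\alpha-L$ is
the energy. Then (\ref{reeb}) gives $R_{nh}=(e_0,0)+Y_{E_L}$, and
(\ref{formula}) becomes
\[
\{\bar h+f,\bar h+g\}_{nh}=\{E_L-f,E_L-g\}_K .
\]
This is the almost Poisson bracket of \cite{CoLeMaMa}, with
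$\dot f=\{f,E_L\}_K$.

\subsection{A ball on a rotating table}

Consider a homogeneous ball of mass $m$, radius $\ell$ and moment of
inertia $k^2$, rolling on a table which turns with angular velocity
$\varpi(t)$. We use the model of \cite[Section 6.3]{IMMS}. The base
is $M=\R^3$ with coordinates $(t,x,y)$, and
$\At=TM\times\R^3$ with $1_\A=dt$. The bracket on the second factor
is minus the cross product. The Lagrangian and the constraints are
\[
L=\tfrac m2(\dot x^2+\dot y^2)+\tfrac{k^2}{2}|\omega|^2,\qquad
\dot x=\ell\omega_y-\varpi y,\qquad
\dot y=-\ell\omega_x+\varpi x .
\]
The momenta along a constant basis of $U$ are
\[
p_1=k^2\omega_x-m\ell\dot y,\qquad p_2=k^2\omega_y+m\ell\dot x,
\qquad p_3=k^2\omega_z .
\]
By (\ref{loc2}) they are conserved, and in the coordinates
$(t,x,y,p_1,p_2,p_3)$,
\[
R_{nh}(f)=\pd{f}{t}
+\frac{\ell p_2-k^2\varpi y}{k^2+m\ell^2}\,\pd{f}{x}
+\frac{k^2\varpi x-\ell p_1}{k^2+m\ell^2}\,\pd{f}{y}.
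\]
By (\ref{loc1}), the nonzero brackets of coordinates are, up to
skew-symmetry,
\begin{gather*}
\{x,p_2\}_K=\ell,\qquad \{y,p_1\}_K=-\ell,\\
\{p_1,p_2\}_K=k^2\omega_z,\qquad \{p_2,p_3\}_K=k^2\omega_x,\qquad
\{p_3,p_1\}_K=k^2\omega_y .
\end{gather*}
Together with (\ref{formula}), these data determine the whole
nonholonomic bracket.

\section{Conclusions and future work}\label{concl}

The theorem on the nonholonomic bracket has been reduced to two
facts:
\begin{itemize}
\item The restricted Hessian is both the matrix of the
Lagrange-d'Alembert equations and the off-diagonal block of
$\Omega_L$ on $K$.
\item $H^+$ is the orthogonal sum of $K$ and the plane spanned by
$E$ and $R_{nh}$.
\end{itemize}

The proofs of Lemma \ref{lem} and Theorem \ref{main} do not use that
the fibres of $\B$ are affine. They apply to equations (\ref{LdA})
for any closed submanifold $\B\subset\A$ fibred over $M$, if $U$ at
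$b$ is taken to be the tangent space to the fibre of $\B$. A natural
next step is to use (\ref{formula}) in reduction by symmetries,
where $R_{nh}$ and $\{\cdot,\cdot\}_K$ can be studied separately.

\begin{thebibliography}{99}

\bibitem{BMMP} P. Balseiro, J.C. Marrero, D. Mart\'{\i}n de Diego,
E. Padr\'on: A unified framework for mechanics. Hamilton-Jacobi
equation and applications, {\it Nonlinearity} {\bf 23} (2010),
1887--1918; arXiv:1001.0482.

\bibitem{BaSn} L. Bates, J. \'Sniatycki: Nonholonomic reduction,
{\it Rep. Math. Phys.} {\bf 32} (1993), 99--115.

\bibitem{CaLeMa} F. Cantrijn, M. de Le\'on, D. Mart\'{\i}n de Diego:
On almost-Poisson structures in nonholonomic mechanics, {\it
Nonlinearity} {\bf 12} (1999), 721--737.

\bibitem{CLMM} F. Cantrijn, M. de Le\'on, J.C. Marrero, D.
Mart\'{\i}n de Diego: On almost-Poisson structures in nonholonomic
mechanics II. The time-dependent framework, {\it Nonlinearity}
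{\bf 13} (2000), 1379--1409.

\bibitem{CNY} B. Cappelletti-Montano, A. De Nicola, I. Yudin: A
survey on cosymplectic geometry, {\it Rev. Math. Phys.} {\bf 25}
(2013), 1343002; arXiv:1305.3704.

\bibitem{CoLeMaMa} J. Cort\'es, M. de Le\'on, J.C. Marrero, E.
Mart\'{\i}nez: Nonholonomic Lagrangian systems on Lie algebroids,
{\it Discrete Contin. Dyn. Syst.} {\bf 24} (2009), 213--271;
arXiv:math-ph/0512003.

\bibitem{GMMP} L.C. Garc\'{\i}a-Naranjo, J.C. Marrero, D.
Mart\'{\i}n de Diego, E.P. Petit Vald\'es: Almost-Poisson brackets
for nonholonomic systems with gyroscopic terms and Hamiltonisation,
arXiv:2309.11597.

\bibitem{GGU1} K. Grabowska, J. Grabowski, P. Urba\'nski: Lie
brackets on affine bundles, {\it Ann. Global Anal. Geom.} {\bf 24}
(2003), 101--130.

\bibitem{GGU2} K. Grabowska, J. Grabowski, P. Urba\'nski:
AV-differential geometry: Poisson and Jacobi structures, {\it J.
Geom. Phys.} {\bf 52} (2004), 398--446; arXiv:math/0402435.

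\bibitem{IMMS} D. Iglesias, J.C. Marrero, D. Mart\'{\i}n de Diego,
D. Sosa: A general framework for nonholonomic mechanics:
Nonholonomic systems on Lie affgebroids, arXiv:0705.0278 (2007).

\bibitem{LLLM} M. de Le\'on, M. Lainz, A. L\'opez-Gord\'on, J.C.
Marrero: A new perspective on nonholonomic brackets and
Hamilton-Jacobi theory, arXiv:2307.06049.

\bibitem{LeMaMa} M. de Le\'on, J.C. Marrero, D. Mart\'{\i}n de
Diego: Linear almost Poisson structures and Hamilton-Jacobi
equation. Applications to nonholonomic mechanics, {\it J. Geom.
Mech.} {\bf 2} (2010), 159--198; arXiv:0801.4358.

\bibitem{LMM} M. de Le\'on, J.C. Marrero, E. Mart\'{\i}nez:
Lagrangian submanifolds and dynamics on Lie algebroids, {\it J.
Phys. A} {\bf 38} (2005), R241--R308.

\bibitem{MMeS} E. Mart\'{\i}nez, T. Mestdag, W. Sarlet: Lie
algebroid structures and Lagrangian systems on affine bundles, {\it
J. Geom. Phys.} {\bf 44} (2002), 70--95.

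\bibitem{VaMa} A.J. van der Schaft, B.M. Maschke: On the Hamiltonian
formulation of nonholonomic mechanical systems, {\it Rep. Math.
Phys.} {\bf 34} (1994), 225--233.

\end{thebibliography}

\end{document}
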